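\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\rme{\mathrm{e}}
\def\rmi{\mathrm{i}}
\def\rmd{\mathrm{d}}
\def\osc{\operatorname{osc}}
\def\tr{\operatorname{tr}}
\def\Var{\operatorname{Var}}
\def\HS{\mathrm{HS}}
\def\op{\mathrm{op}}

\begin{document}

\title{Optimal detection of time-varying long memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Local estimates of the long-memory parameter $d$ often fluctuate, and one would like to know whether $d$ really changes over time. We determine the order of the smallest detectable change in a semi-parametric model where the volatility and the short-memory dynamics are unknown and may change arbitrarily at every time point. The shocks need only four moments. As the smoothness of $d$ decreases, the minimax detection boundary passes through three regimes. The first is governed by sampling noise and the second by the time--frequency uncertainty principle. In the third, the boundary no longer depends on the smoothness, and it is attained by a test that uses no localization in time. We also give a necessary and sufficient condition for detection to be possible when $d$ is an arbitrary sequence.
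\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

A time series has memory parameter $d$ if its spectral density behaves like $|\lambda|^{-2d}$ at frequency zero. In the semi-parametric approach \cite{Rob95}, one assumes that this power law holds up to a relative error of order $|\lambda|^\beta$ and leaves the rest of the spectrum unspecified. From $T$ stationary observations, $d$ can then be estimated at the rate $T^{-\beta/(2\beta+1)}$, and no faster \cite{GRS97}.

Long records often suggest that $d$ is not constant. Ding and Granger \cite{DG96} observed this for stock volatility, and proposed to let $d$ evolve randomly or switch between regimes. A third possibility is to let $d$ vary smoothly in rescaled time, following Dahlhaus \cite{Dah96}. Parametric versions are studied in \cite{Ber09,PO10}. Roueff and von Sachs \cite{RvS11} treated the semi-parametric case and derived a rate and a central limit theorem for a local wavelet estimator.

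Their paper raises two questions. The first is practical. They infer from local estimates that the memory of an exchange rate volatility changes over time, but they give no test. Such a test must allow the volatility and the short-memory dynamics to change under the null hypothesis. The second question is conceptual. Memory is a property of low frequencies, which can only be seen through long windows, whereas time variation calls for short windows. How much does this conflict cost, and what remains possible if $d$ varies too fast for any window?

Several tests are available. Veitch and Abry \cite{VA01} compare wavelet estimates across blocks. Lavancier et al.\ \cite{LLPS13} prove the consistency of partial sum tests against an increase in persistence. Sen, Preu{\ss} and Dette \cite{SPD13} test stationarity of the whole spectrum when $d<1/4$. The closest work is that of Mies and Wilkens \cite{MW25}. They test constancy of the Hurst function of a multifractional process observed at high frequency, allowing a time-varying volatility. They assume that both functions are H\"older of order above $1/2$, and their model has no unknown short-memory spectrum. To our knowledge, no optimal rate was known for the semi-parametric problem.

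We answer both questions. Suppose that $d$ has H\"older smoothness $\alpha$ in rescaled time, and measure its variation by its standard deviation over the sample. We prove that the smallest detectable variation is of exact order
\begin{equation}\label{eq:rate}
\rho_T=T^{-1/\kappa},\qquad
\kappa=\begin{cases}
2+\dfrac1\beta+\dfrac1{2\alpha}&\text{if }\alpha\geq\dfrac12\;,\\[2ex]
1+\dfrac1\beta+\dfrac1\alpha&\text{if }\dfrac{\beta}{3\beta+1}\leq\alpha\leq\dfrac12\;,\\[2ex]
4+\dfrac2\beta&\text{if }0<\alpha\leq\dfrac{\beta}{3\beta+1}\;.
\end{cases}
\end{equation}
No regularity in time is required of anything other than $d$. In the first regime the conflict between time and frequency costs nothing beyond sampling noise. In the second it determines the boundary. In the third it can be circumvented: a mixture of different power laws is strictly convex on a log--log scale, and this curvature can be measured on the whole sample. The same idea detects variation in an \emph{arbitrary} sequence of memory parameters, provided that its range has width less than $\beta/2$. We show that this condition cannot be removed.

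Some of our tools are classical. We use wavelet scalograms as in \cite{AV98,MRT07,RvS11}. The quadratic statistic and the random sign prior of the first regime follow Ingster's method \cite{IS03}. Hiding a change of $d$ in the short-memory part is the device of \cite{GRS97}. Attaching the memory parameter to the shock, rather than to the observation, is an idea from the theory of multifractional processes \cite{AEH18,LMS21,MW25}. It is also well known that a time-varying spectrum is not uniquely defined at a fixed sample size \cite{Pri65,Dah96}. The second regime quantifies this ambiguity for the memory parameter.

Section~\ref{sec:2} presents the model and the testing problem. Section~\ref{sec:3} defines three tests. Section~\ref{sec:4} bounds their errors and states the main results: the boundary (\ref{eq:rate}) (Theorem~\ref{th:main}), the case of arbitrary sequences (Theorem~\ref{th:rough}), and the boundary in the model of \cite{RvS11} (Theorem~\ref{th:ls}). Section~\ref{sec:5} concludes. The proofs are in the appendices.

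\section{Model set-up and examples}\label{sec:2}

We observe $X_1,\dots,X_T$. For integrated data, $X$ stands for the differenced series. Fix $\beta\in(0,2]$, $D\in(0,1/2)$ and a constant $R$, which we take large enough for the Gaussian examples of Appendix~\ref{app:A} to be admissible. We write $\|\cdot\|_p$ for the $L^p$ norm of a random variable.

Our main model is a superposition of independent shocks, each with its own spectrum. All quantities may depend on $T$.

\begin{assumption}\label{ass:1}
We have
$$
X_t=\sum_{s\in\Z}Y_s(t-s),\qquad Y_s(r)=\frac1{2\pi}\int_{-\pi}^\pi\hat Y_s(\lambda)\,\rme^{\rmi\lambda r}\,\rmd\lambda\;.
$$
The random functions $\hat Y_s$ are independent, centered, Hermitian and $2\pi$-periodic, and twice continuously differentiable in $L^4$ outside $2\pi\Z$. Let $f_s(\lambda)=\E|\hat Y_s(\lambda)|^2$. For $1\leq s\leq T$, there are $d_s\in[-D,D]$ and $G_s\in[1/R,R]$ such that, for $0<|\lambda|\leq\pi$,
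\begin{align}
\big|f_s(\lambda)-G_s|\lambda|^{-2d_s}\big|&\leq R\,|\lambda|^{\beta-2d_s}\;,\label{eq:semi}\\
\big\|\hat Y_s^{(j)}(\lambda)\big\|_4&\leq R\,|\lambda|^{-d_s-j},\qquad j=0,1,2\;.\label{eq:loc}
\end{align}
For the other values of $s$ only (\ref{eq:loc}) is required, with some $d_s$ between the minimum and the maximum of $d_1,\dots,d_T$.
\end{assumption}

Condition (\ref{eq:semi}) is the usual semi-parametric condition. Derivative bounds like (\ref{eq:loc}) are also customary \cite{Rob95}. They say that the content of shock $s$ at frequency $\lambda$ is located within a time of order $1/|\lambda|$ from $s$. A dyadic decomposition and integration by parts give $\|Y_s(r)\|_4=O((1+|r|)^{D-1})$, so the series defining $X_t$ converges in $L^4$. Nothing links the scales, phases, short-memory parts or distributions of different shocks.

\begin{example}[ARFIMA shocks]
Let $\varepsilon_s$ be independent standardized variables with bounded fourth moments, and
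$$
\hat Y_s(\lambda)=\sigma_s\,\varepsilon_s\,(1-\rme^{-\rmi\lambda})^{-d_s}\,\frac{\theta_s(\rme^{-\rmi\lambda})}{\phi_s(\rme^{-\rmi\lambda})}\;.
$$
Suppose that $\sigma_s$ and the degrees and coefficients of the polynomials $\theta_s,\phi_s$ are bounded. Suppose also that $\sigma_s$, $|\theta_s(1)|$ and $\min_{|z|\leq1}|\phi_s(z)|$ are bounded away from zero. Then Assumption~\ref{ass:1} holds with $\beta=2$, however these parameters vary with $s$. Constant parameters give the stationary ARFIMA process.
\end{example}

\begin{example}[measurement error]
If all $d_s\geq d_->0$, one may add to the previous example an independent noise with bounded fourth moments and arbitrary time-varying variance. Assumption~\ref{ass:1} then holds with $\beta=2d_-$.
\end{example}

\begin{example}[random memory]
The parameters of the first example may be random, provided that they are independent of $(\varepsilon_s)$. Our results then apply conditionally on them. This covers randomly evolving and regime switching memory, the two mechanisms suggested in \cite{DG96}.
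\end{example}

We also consider the locally stationary model of \cite{RvS11}, where the filter is attached to the observation. We add to it independence of the innovations and derivative bounds.

\begin{assumption}\label{ass:2}
We have $X_t=\sum_ra_{t}(r)\varepsilon_{t-r}$, where the $\varepsilon_s$ are independent and standardized, with $\|\varepsilon_s\|_4\leq R$. The transfer functions $A^0_t$ of the filters $a_t$ satisfy
\begin{equation}\label{eq:ls}
|A^0_t(\lambda)-A(t/T,\lambda)|\leq\frac{R}{T}|\lambda|^{-D},\qquad
|A(u,\lambda)-A(u',\lambda)|\leq R|u-u'|\,|\lambda|^{-D}
\end{equation}
for some function $A$. For $1\leq s\leq T$, the function $A(s/T,\cdot)$ is Hermitian, periodic and twice continuously differentiable outside $2\pi\Z$. It satisfies (\ref{eq:semi}) and (\ref{eq:loc}) in place of $\hat Y_s$, with $d_s\in[-D,D]$ and $G_s\in[1/R,R]$.
\end{assumption}

For $d=(d_1,\dots,d_T)$ with average $\bar d$, set
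$$
v(d)=\Big(\frac1T\sum_{t=1}^T(d_t-\bar d)^2\Big)^{1/2},\qquad \osc(d)=\max_{t}d_t-\min_td_t\;.
$$
For $\alpha>0$ let $q=\lceil\alpha\rceil-1$. We write $d\in\mathcal C^\alpha$ if $d_t=\mathsf d(t/T)$ for a function $\mathsf d$ on $[0,1]$ whose derivatives up to order $q$ are bounded by $R$, and whose $q$-th derivative is H\"older of order $\alpha-q$ with constant $R$.

The null hypothesis $\mathcal H_0$ is the set of laws of $(X_1,\dots,X_T)$ that admit a representation as in Assumption~\ref{ass:1} with constant $d$. The alternative $\mathcal H_1(\rho)$ is the set of laws that admit one with $d\in\mathcal C^\alpha$ and $v(d)\geq\rho$. The minimax risk is
$$
\mathcal R_T(\rho)=\inf_\Psi\Big\{\sup_{\mathcal H_0}\E\Psi+\sup_{\mathcal H_1(\rho)}\E(1-\Psi)\Big\}\;,
$$
where the infimum is over all tests. We call $\rho_T$ the \emph{detection boundary} if
$$
\lim_{B\to\infty}\limsup_{T\to\infty}\mathcal R_T(B\rho_T)=0\qquad\text{and}\qquad\lim_{b\to0}\liminf_{T\to\infty}\mathcal R_T(b\rho_T)=1\;.
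$$

\section{Testing method based on wavelet analysis}\label{sec:3}

\subsection{Wavelet coefficients and scalograms}
For an integer scale $m\geq1$, let $h_m$ be the spline filter with transfer function
$$
H_m(\lambda)=m^{-3/2}\,\frac{(1-\rme^{-\rmi m\lambda})^4}{(1-\rme^{-\rmi\lambda})^2}\;.
$$
It is supported on $\{0,\dots,4m-2\}$. The undecimated wavelet coefficients are
$$
W_{m,t}=\sum_rh_m(r)X_{t-r},\qquad 4m\leq t\leq T\;.
$$
They are unchanged if a linear trend is added to the data. Shock $s$ contributes an expected total energy close to $G_sK(d_s)m^{2d_s}$ at scale $m$, where
$$
K(d)=\frac1{2\pi}\int_\R(2\sin(x/2))^8\,|x|^{-4-2d}\,\rmd x\;.
$$
Doubling the scale therefore multiplies this energy by about $4^{d_s}$.

Given $n\geq8m$, cut the sample into $N=\lfloor T/(3n)\rfloor$ consecutive blocks of length $3n$. Let $I_a$ be the middle third of block $a$. The \emph{local scalogram} is
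$$
\widehat\sigma^2_m(a)=\frac1n\sum_{t\in I_a}W_{m,t}^2\;.
$$

\subsection{Three tests}
Below, $\tau\geq1$ is a critical value.

The \emph{range test} disposes of large variations. Take $m=\lceil\exp\sqrt{\log T}\,\rceil$ and $n=\lfloor T^{3/4}\rfloor$, and let $\hat d_a=\log_4\big(\widehat\sigma^2_{2m}(a)/\widehat\sigma^2_m(a)\big)$. The test rejects if
$$
\max_a\hat d_a-\min_a\hat d_a>1/\log T\;.
$$

The \emph{local test} is used when $\alpha\geq\beta/(3\beta+1)$. With $\rho=\rho_T$ as in (\ref{eq:rate}), take
$$
m=\lceil\rho^{-1/\beta}\rceil,\qquad n=\Big\lfloor\frac{T\rho^{1/(\alpha\wedge1)}}{3L_0}\Big\rfloor,\qquad L=\Big\lceil\frac{T\rho^{1/\alpha}}{3n}\Big\rceil\geq L_0\;,
$$
where $L_0$ is a large constant depending on $q,D,R$. Divide $\{1,\dots,N\}$ into consecutive groups of between $L$ and $2L$ indices. Let $P$ be the orthogonal projection of $\R^N$ onto the vectors that are polynomials of degree at most $q$ on each group. Set
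$$
Z_a(\gamma)=\widehat\sigma^2_{2m}(a)-\gamma\,\widehat\sigma^2_m(a),\qquad U(\gamma)=\frac1N\sum_{a\neq a'}P_{aa'}Z_a(\gamma)Z_{a'}(\gamma)\;.
$$
The test rejects if
$$
\min_{1/2\leq\gamma\leq2}U(\gamma)>\tau\rho^2\Big(\frac1N\sum_a\widehat\sigma^2_m(a)\Big)^2\;.
$$
Under the null hypothesis, each $Z_a(4^d)$ is nearly centered, whatever the volatility.

The \emph{curvature test} uses only global scalograms. Take $m=\lceil T^{1/(2\beta+1)}\rceil$ and
$$
S_j=\frac1T\sum_{t=16m}^TW_{2^jm,t}^2,\qquad j=0,1,2\;.
$$
The test rejects if
$$
\min_{1/2\leq\gamma\leq2}\big(S_2-2\gamma S_1+\gamma^2S_0\big)>\tau\,m^{-\beta}S_0\;.
$$
The expression in parentheses estimates a weighted average of $(4^{d_s}-\gamma)^2$ over the shocks, in whatever order they occur.

\section{Asymptotic properties}\label{sec:4}

From now on $T$ is large enough. The letters $c,C$ denote positive constants that depend only on $\alpha,\beta,D,R$, and on $\Delta_0$ where it appears. All bounds are uniform over the processes considered.

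\subsection{Error probabilities of the three tests}

\begin{prop}\label{p:range}
Let Assumption~\ref{ass:1} or~\ref{ass:2} hold with $d\in\mathcal C^\alpha$. The rejection probability of the range test tends to $0$ if $d$ is constant, and to $1$ if $\osc(d)\geq2/\log T$.
\end{prop}

\begin{prop}\label{p:local}
Let $\alpha\geq\beta/(3\beta+1)$ and $d\in\mathcal C^\alpha$. Let Assumption~\ref{ass:1} hold, or Assumption~\ref{ass:2} with $\beta\geq1$.
\begin{enumerate}[(i)]
\item If $d$ is constant, the local test rejects with probability at most $C/\tau+C\rho_T$.
\item If $\osc(d)\leq2/\log T$ and $v(d)\geq B\rho_T$ with $B\geq C\sqrt\tau$, it rejects with probability at least $1-C/B-C\rho_T$.
\end{enumerate}
\end{prop}

\begin{prop}\label{p:curv}
Let Assumption~\ref{ass:1} hold and let $0\leq\Delta\leq\Delta_0<\beta/2$.
\begin{enumerate}[(i)]
\item If $d$ is constant, the curvature test rejects with probability at most $C/\tau+CT^{-\beta/(2\beta+1)}$.
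\item If $\osc(d)\leq\Delta$ and $v(d)\geq B\,T^{-(\beta-2\Delta)/(4\beta+2)}$, it rejects with probability at least $1-C\tau/B$.
\end{enumerate}
\end{prop}

\subsection{The detection boundary}

\begin{theo}\label{th:main}
For all $\alpha>0$ and $\beta\in(0,2]$, the detection boundary is the sequence $\rho_T$ in (\ref{eq:rate}). It is attained by the test that rejects when the range test or a second test rejects. The second test is the local test if $\alpha\geq\beta/(3\beta+1)$, and the curvature test otherwise. The lower bound already holds for Gaussian processes.
\end{theo}

For $\beta=2$, the boundary is $T^{-1/3}$ if $d$ is Lipschitz, $T^{-2/7}$ if $\alpha=1/2$, and $T^{-1/5}$ for all $\alpha\leq2/7$.

The three exponents can be read as follows. A variation of size $\rho$ can be imitated by the short-memory part at scales below $m=\rho^{-1/\beta}$. It may last only for a time $n=T\rho^{1/\alpha}$. Local scalograms detect it under two conditions.
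\begin{itemize}
\item The signal must exceed the noise: $\rho^2\gtrsim(m/n)(T/n)^{-1/2}$. This gives the first exponent.
\item Energy at scale $m$ can only be dated up to an error of order $m$, so the energy in a window of length $n$ is ambiguous up to a fraction $m/n$. We thus need $\rho\gtrsim m/n$, which gives the second exponent.
\end{itemize}
When the second condition fails, we construct an \emph{exactly stationary} Gaussian process that has a representation with non-constant $d$. The only remaining trace of the variation is a curvature of order $\rho^2$ in the log-spectrum. It can be measured at the stationary rate $T^{-\beta/(2\beta+1)}$, which gives the third exponent.

The null hypothesis involves $\beta$ but not $\alpha$, and one can do without knowing the latter.

\begin{cor}\label{c:adapt}
There is a test that does not depend on $\alpha$ and whose two maximal error probabilities, over $\mathcal H_0$ and $\mathcal H_1(\rho_T\log^2T)$, tend to zero for every $\alpha\in(0,1]$.
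\end{cor}

We now drop all regularity in time.

\begin{theo}\label{th:rough}
Let $0<\Delta\leq2D$. Consider the laws in Assumption~\ref{ass:1} for which $d$ is an arbitrary sequence with $\osc(d)\leq\Delta$.
\begin{enumerate}[(i)]
\item Suppose that $\Delta<\beta/2$ and $B_T\to\infty$. The curvature test with $\tau=B_T^{1/2}$ separates $\mathcal H_0$ from the laws with $v(d)\geq B_TT^{-(\beta-2\Delta)/(4\beta+2)}$, with both error probabilities tending uniformly to zero.
\item Suppose that $\Delta\geq\beta/2$. For every $T\geq2$, some law in $\mathcal H_0$ also has a representation with $\osc(d)=\Delta$ and $v(d)\geq\Delta/3$. Hence no test can separate the two hypotheses.
\end{enumerate}
\end{theo}

In the standard case $\beta=2$ we always have $\Delta<\beta/2$. Variation of the memory parameter is then detectable at a polynomial rate even if it changes at every time point.

Finally, we return to local stationarity in the usual sense.

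\begin{theo}\label{th:ls}
Define the two hypotheses through Assumption~\ref{ass:2} instead of Assumption~\ref{ass:1}. If $\alpha\geq1$ and $\beta\geq1$, the detection boundary is again (\ref{eq:rate}), and it is attained by the same test. In particular, for Lipschitz $d$ it equals $T^{-2\beta/(5\beta+2)}$.
\end{theo}

For comparison, the pointwise estimation rate obtained in \cite{RvS11} is $T^{-2\beta/(6\beta+3-2d)}$. The detection boundary is polynomially smaller and does not depend on $d$.

\section{Conclusion}\label{sec:5}

Testing for constant memory does not require the volatility or the short-memory dynamics to be locally stationary. The conflict between low frequency analysis and localization in time affects the optimal rate only when the smoothness of $d$ is below $1/2$. Below $\beta/(3\beta+1)$, localization can be abandoned, apart from a preliminary check for large variations.

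Our results concern rates. The critical values depend on the constants of the null hypothesis, and we have not calibrated them numerically. We do not claim that the logarithmic factor in Corollary~\ref{c:adapt}, or the rate in Theorem~\ref{th:rough}(i) for fixed $\Delta$, is optimal. The lower bound for $\alpha<1/2$ uses the freedom that Assumption~\ref{ass:1} leaves to the timing of each frequency component. Models that prescribe the phases may have a smaller boundary in that range.

\appendix

\section{Postponed proofs}\label{app:A}

We use the notation $V_s(t)$, $w_s$, $w^*$ and $\pi_s$ of Lemma~\ref{l:wav} in Appendix~\ref{app:B}. Note that $K$ is bounded and bounded away from zero on $[-D,D]$.

\begin{proof}[Proof of Proposition~\ref{p:range}]
Let $M_m(a)=n^{-1}\sum_{s\in I_a}G_sK(d_s)m^{2d_s}$. We have $M_m(a)\geq c/m$ and $w^*\leq m$. By Lemma~\ref{l:wav}, the ratio $\widehat\sigma^2_m(a)/M_m(a)$ equals $1+O(m^{-\beta})$ plus a term of $L^2$ norm at most $Cm^{5/2}n^{-1/2}$. The same holds at scale $2m$.

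We have $m^{-\beta}=o(\log^{-2}T)$ and $Nm^5n^{-1}\log^4T\to0$. By Chebyshev's inequality and a union bound, all these ratios are $1+O(\log^{-2}T)$ with probability tending to one.

The number $\log_4(M_{2m}(a)/M_m(a))$ lies between the extreme values of $d_s$ on $I_a$. Moreover, $d$ varies by $o(1/\log T)$ over any $6n$ consecutive points. Hence $\max_a\hat d_a-\min_a\hat d_a=\osc(d)+o_P(1/\log T)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:local}]
In both cases $\osc(d)\leq2/\log T$. Write $w=w^*$ for the scale $m$, so that $\rme^{-4}w\leq m^{2d_s}\leq w$ for $1\leq s\leq T$. On $\R^N$ we use the scalar product $\langle x,x'\rangle=N^{-1}\sum_ax_ax'_a$ and its norm $|x|$.

Let $J=\tr P\asymp\rho^{-1/\alpha}$, and let $Q$ be $P$ with its diagonal set to zero. Then $\|Q\|_\op\leq1$, $\sum Q_{aa'}^2\leq J$ and $U(\gamma)=\langle Z(\gamma),QZ(\gamma)\rangle$. In the present range of $\alpha$, the exponent $\kappa$ is the larger of the first two expressions in (\ref{eq:rate}). It follows that
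\begin{equation}\label{eq:tune}
m^{-\beta}+\frac mn+\Big(\frac nT\Big)^{\alpha\wedge1}\leq C\rho,\qquad J^{1/2}\frac mT\leq C\rho^2,\qquad J\leq N\asymp\frac Tn\;.
\end{equation}

\emph{Step 1: independent blocks.} For $t\in I_a$, let $\tilde W_{m,t}$ be the sum of $V_s(t)$ over the indices $s$ in block $a$. The omitted shocks are at distance at least $n$ from $t$. Lemma~\ref{l:wav}(i) gives
$$
\|\tilde W_{m,t}\|_4\leq Cw^{1/2},\qquad\|W_{m,t}-\tilde W_{m,t}\|_4\leq Cw^{1/2}\epsilon,\qquad\epsilon=(m/n)^{3/2}+\rho J^{-1/2}\;.
$$
The second term in $\epsilon$ accounts for the remainder under Assumption~\ref{ass:2}. Indeed $\beta\geq1$ gives $m\leq C/\rho$, so that $w^{-1/2}m^{3/2}/T\leq m^2/T\leq C\rho J^{-1/2}$. By (\ref{eq:tune}),
\begin{equation}\label{eq:eps}
\epsilon\leq C\rho,\qquad\epsilon\,(Jm/T)^{1/2}\leq C(m/n)^2+\rho\,(m/T)^{1/2}\leq C\rho^2\;.
\end{equation}
The same bounds hold at scale $2m$. Define $\tilde Z(\gamma)$ from $\tilde W$ in the same way as $Z(\gamma)$ from $W$, and write
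$$
w^{-1}Z(\gamma)=z(\gamma)+\nu(\gamma)+e(\gamma)\;,
$$
where $z=w^{-1}\E\tilde Z$, $\nu=w^{-1}\tilde Z-z$ and $e=w^{-1}(Z-\tilde Z)$. All three vectors are affine in $\gamma$. The two coefficients of $e_a(\gamma)$ have $L^2$ norm at most $C\epsilon$. The pairs of coefficients of $\nu_a(\gamma)$ are centered and independent across $a$. Their variances are at most $Cm/n$, by Lemma~\ref{l:wav}(iii).

\emph{Step 2: the mean.} Put
$$
\mu_a=\frac1{nw}\sum_{s\in I_a}G_sK(d_s)m^{2d_s},\qquad\theta_a=\theta_a(\gamma)=4^{d_{3na}}-\gamma\;.
$$
We have $0<\mu_-\leq\mu_a\leq\mu_+$, where $\mu_\pm$ depend only on $D$ and $R$. By Lemma~\ref{l:wav}(ii), (\ref{eq:tune}) and (\ref{eq:eps}), $z_a(\gamma)=\mu_a\theta_a+O(\rho)$. Writing $\mu\theta$ for the entrywise product, we get
$$
|z|\leq C(\rho+|\theta|),\qquad\langle z,Qz\rangle=\langle\mu\theta,Q\mu\theta\rangle+O\big(\rho(\rho+|\theta|)\big)\;.
$$

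\emph{Step 3: the fluctuations.} Let $\nu',\nu''$ be any of the two coefficient vectors of $\nu(\gamma)$. Since $Q$ has zero diagonal, independence gives
$$
\E\langle\nu',Q\nu''\rangle^2\leq CN^{-2}J(m/n)^2\leq C\rho^4,\qquad\E|Q\nu'|^2\leq CJm/T\;.
$$
As $\gamma$ varies, $Qz(\gamma)$ stays in a deterministic subspace of dimension at most two. Let $\Pi$ be the projection onto it. Then
$$
|\langle Qz,\nu'\rangle|\leq|z|\,|\Pi\nu'|,\qquad\E|\Pi\nu'|^2\leq Cm/T\leq C\rho^2\;.
$$
The terms of $w^{-2}U(\gamma)$ that contain $e$ are bounded by $|e|(2|z|+2|Q\nu|+|e|)$. They are controlled by (\ref{eq:eps}) and the Cauchy--Schwarz inequality. Altogether, there is a random variable $\zeta\geq0$ with $\E\zeta\leq C$ such that, for all $\gamma\in[1/2,2]$ simultaneously,
\begin{equation}\label{eq:U}
\big|w^{-2}U(\gamma)-\langle\mu\theta,Q\mu\theta\rangle\big|\leq\zeta\,\rho\,(\rho+|\theta|)\;.
\end{equation}
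Step 1 and Lemma~\ref{l:wav}(ii) also show that $w^{-1}N^{-1}\sum_a\widehat\sigma^2_m(a)$ is within $C\rho^{1/2}$ of $N^{-1}\sum_a\mu_a$ in $L^2$. It therefore belongs to $[\mu_-/2,2\mu_+]$ with probability at least $1-C\rho$.

If $d$ is constant, then $\theta=0$ at $\gamma=4^d$. Markov's inequality in (\ref{eq:U}) proves (i).

\emph{Step 4: the signal.} The function $4^{\mathsf d}$ is H\"older of order $\alpha$, and a group spans a rescaled time of order $\rho^{1/\alpha}$. Taylor's formula gives $|\theta-P\theta|\leq C\rho$. Next,
$$
|P(\mu\theta)|\,|\theta|\geq\langle\mu\theta,P\theta\rangle\geq\mu_-|\theta|^2-\mu_+|\theta|\,|\theta-P\theta|\;,
$$
so that $|P(\mu\theta)|^2\geq\frac12\mu_-^2|\theta|^2-C\rho^2$.

By equivalence of norms on polynomials of degree at most $q$, we have $P_{aa}\leq C_q/L$ once $L$ is large, with $C_q$ depending only on $q$. Choose $L_0$ so that, in addition, $C_q\mu_+^2/L_0\leq\mu_-^2/4$. Then
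$$
\langle\mu\theta,Q\mu\theta\rangle\geq\tfrac14\mu_-^2|\theta|^2-C\rho^2\;.
$$

Every $t\leq T$ is within distance $3n$ of a point $3na$. Hence $v(d)\leq C|\theta(\gamma)|+C\rho$ for every $\gamma\in[1/2,2]$. Under the assumptions of (ii), this gives $|\theta(\gamma)|\geq cB\rho$. On the event $\{\zeta\leq c'B\}$, with $c'$ small, (\ref{eq:U}) yields $\min_\gamma U(\gamma)\geq cB^2\rho^2w^2$. This exceeds $4\mu_+^2\tau\rho^2w^2$ when $B\geq C\sqrt\tau$, and (ii) follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:curv}]
Here $w_s=m^{2d_s}$. Set $\mu_s=G_sK(d_s)w_s$ and $\bar w=(T^{-1}\sum_{s=1}^Tw_s^2)^{1/2}$. Since $w^*\leq m^{2\Delta}\bar w$ and $m/T\leq Cm^{-2\beta}$, we have $mw^*/T\leq Cm^{-\beta}\bar w$. Moreover $\pi_s\leq C$ and $\sum_{s\notin[1,T]}\pi_s\leq Cm$. Lemma~\ref{l:wav} thus gives
$$
\Big|\E S_j-\frac1T\sum_{s=1}^T\mu_s4^{jd_s}\Big|\leq Cm^{-\beta}\bar w,\qquad
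\Var S_j\leq\frac{Cm}{T^2}\big(T\bar w^2+m(w^*)^2\big)\leq Cm^{-2\beta}\bar w^2\;.
$$
Hence there is $\zeta\geq0$ with $\E\zeta\leq C$ such that $|S_0-T^{-1}\sum\mu_s|\leq\zeta m^{-\beta}\bar w$ and, for all $\gamma\in[1/2,2]$,
\begin{equation}\label{eq:curv}
\big|S_2-2\gamma S_1+\gamma^2S_0-\Lambda(\gamma)\big|\leq\zeta m^{-\beta}\bar w,\qquad\Lambda(\gamma)=\frac1T\sum_{s=1}^T\mu_s(4^{d_s}-\gamma)^2\;.
\end{equation}

If $d$ is constant, then $\Lambda(4^d)=0$ and $T^{-1}\sum\mu_s\geq c\bar w$. Rejection then implies $\zeta\geq c\min(\tau,m^\beta)$, which proves (i).

For (ii) we may assume that $B$ is large. The minimum $\Lambda_\circ$ of $\Lambda$ is attained at a weighted mean $4^{d_\circ}$ of the numbers $4^{d_s}$. With $w_\circ=m^{2d_\circ}$,
$$
\Lambda_\circ\geq\frac cT\sum_{s=1}^Tw_s(d_s-d_\circ)^2\geq c\,w_\circ m^{-2\Delta}v(d)^2\geq cB^2w_\circ m^{-\beta}\;.
$$
If $|d_s-d_\circ|\leq1/\log m$, then $w_s^2\leq\rme^4w_\circ^2$. Otherwise $w_s^2\leq w_\circ m^{2\Delta}(\log m)^2\,w_s(d_s-d_\circ)^2$. Averaging over $s$ and using $2\Delta\leq2\Delta_0<\beta$, we obtain
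$$
\bar w^2\leq Cw_\circ^2+Cw_\circ m^{\beta}\Lambda_\circ\;.
$$
The last two displays give $m^{-\beta}\bar w\leq C\Lambda_\circ/B$. Since $S_0\leq(C+\zeta)\bar w$, the bound (\ref{eq:curv}) shows that the test rejects unless $1+\zeta\geq cB/\tau$. Markov's inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For the upper bound, take $\tau=B^{1/2}$. Alternatives with $\osc(d)\geq2/\log T$ are covered by Proposition~\ref{p:range}. The others are covered by Proposition~\ref{p:local}, or by Proposition~\ref{p:curv} with $\Delta=2/\log T$. The same propositions control the level.

For the lower bound, let $\rho=\rho_T$ and $\omega=\rho^{1/\beta}$, and let $b>0$ be small. Constants below do not depend on $b$. We construct alternatives with memory parameters $\delta_s$ such that $|\delta_s|\leq b\rho$ and $v(\delta)\geq cb\rho$. Their spectra will satisfy
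\begin{equation}\label{eq:mask}
\begin{aligned}
&f_s(\lambda)=G_s|\lambda|^{-2\delta_s}\ \text{ for }|\lambda|\leq\omega/2,\qquad\log G_s=2\delta_s\log\omega+O(b\rho)\;,\\
&|\log f_s(\lambda)|\leq Cb\rho\ \text{ for }|\lambda|>\omega/2\;.
\end{aligned}
\end{equation}
This implies $G_s\to1$ and (\ref{eq:semi}). Indeed, for $|\lambda|>\omega/2$,
$$
\big|\log\big(f_s(\lambda)|\lambda|^{2\delta_s}/G_s\big)\big|\leq Cb\rho\log(4|\lambda|/\omega)\;,
$$
and the right-hand side is both $o(1)$ and at most $Cb\rho(|\lambda|/\omega)^\beta=Cb|\lambda|^\beta$.

\medskip\noindent\emph{Case $\alpha\geq1/2$.} The null law is standard Gaussian white noise. Let $J=\lceil\rho^{-1/\alpha}\rceil$, so that
\begin{equation}\label{eq:bal}
\rho^2T\omega\asymp J^{1/2}\leq C/\rho\;.
\end{equation}
Fix a nonzero smooth function $\varphi$ supported in $(0,1)$, with $\int\varphi=0$ and $|\varphi|\leq1$. For $\xi\in\{-1,1\}^J$, set
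$$
\delta(u)=b\rho\sum_{a=1}^J\xi_a\varphi(Ju-a+1),\qquad\delta_s=\delta(s/T)\;.
$$
Then $\delta\in\mathcal C^\alpha$ for small $b$, and $v(\delta)\geq cb\rho$ because $T/J\to\infty$.

Let $\Theta\geq0$ be even and smooth outside the origin, with $\Theta(x)=\log(1/|x|)$ for $|x|\leq1/2$ and $\Theta(x)=0$ for $|x|\geq1$. With independent standard normal $\varepsilon_s$, take
$$
\hat Y_s(\lambda)=\exp\big(\delta_s\Theta(\lambda/\omega)\big)\,\varepsilon_s\;.
$$
Both (\ref{eq:loc}) and (\ref{eq:mask}) hold.

Let $g$ be the sequence of Fourier coefficients of $\Theta(\cdot/\omega)$, so that $\sum g(r)^2\leq C\omega$. Then $X=(I+M+M')\varepsilon$, where $M(t,s)=\delta_sg(t-s)$. The columns of $M'$ correspond to the transfer functions $\rme^{\delta_s\Theta}-1-\delta_s\Theta$. Only $T$ columns of $M$ and $M'$ are nonzero. By Parseval's identity and (\ref{eq:bal}),
$$
\|M\|_\HS\leq CJ^{1/4},\qquad\|M'\|_\HS\leq C\rho J^{1/4}\;.
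$$
We also have $\|M\|_\op\leq C\rho\log T$. To see this, use $\Theta(\lambda/\omega)\leq C\log T$ for $|\lambda|\geq1/T$. For $|\lambda|<1/T$, use that the Fourier transform of a unit vector supported on $T$ points is bounded by $\sqrt T$.

The covariance matrix of the sample is therefore $I+L_\xi+E_\xi$, where
$$
L_\xi(t,t')=(\delta_t+\delta_{t'})g(t-t'),\qquad\|E_\xi\|_\HS\leq C\rho J^{1/4}\log T\to0\;.
$$
By Lemma~\ref{l:gauss}(i), we may neglect $E_\xi$. The map $\xi\mapsto L_\xi$ is linear, and for $x\in\R^J$,
$$
\|L_x\|_\HS^2\leq Cb^2\rho^2\frac TJ\,\omega\sum_ax_a^2\leq Cb^2J^{-1/2}\sum_ax_a^2\;.
$$
Apply Lemma~\ref{l:gauss}(ii) with $\sigma=Cb^2J^{-1/2}$ and $\eta=C\rho\log T$. The $\chi^2$ divergence of the uniform mixture from the null law is at most $\exp(Cb^4+o(1))-1$. Hence $\liminf\mathcal R_T(cb\rho)\geq1-Cb^2$.

\medskip\noindent\emph{Case $\alpha<1/2$.} Now $\kappa$ is the smaller of the last two expressions in (\ref{eq:rate}). Let $n=\max(2,\lceil T\rho^{1/\alpha}\rceil)$. Then
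\begin{equation}\label{eq:two}
n\rho\omega\leq3,\qquad T\rho^{4+2/\beta}\leq1\;.
\end{equation}
Put $\delta_s=b\rho\cos(2\pi s/n)$ for all $s\in\Z$. This sequence belongs to $\mathcal C^\alpha$ for small $b$. It averages to zero over a period, and $v(\delta)\geq cb\rho$.

\emph{Step 1: the alternative.} Let $\chi$ be the even function that is proportional to $((|x|-1/2)(1-|x|))^4$ for $1/2\leq|x|\leq1$ and vanishes elsewhere, normalized by $\int_0^\infty\chi(x)^2\,\rmd x/x=1$. Set $\Phi(x)=\int_0^{|x|}\chi(y)^2\,\rmd y/y$. Both $\chi$ and $\sqrt\Phi$ are twice continuously differentiable.

For $\nu>0$, let $p_\nu(s)=\max(1,\omega/\nu)^{2\delta_s}$, and let $\bar p_\nu$ be its average over a period. Define a change of time, depending on $\nu$, by
$$
z_\nu(0)=0,\qquad z_\nu(s)-z_\nu(s-1)=p_\nu(s)/\bar p_\nu\;.
$$
It fixes the multiples of $n$. For $\nu\leq\omega$,
$$
|p_\nu(s)/\bar p_\nu-1|\leq(\omega/\nu)^{4b\rho}-1\leq4b\rho\,\omega/\nu\;.
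$$
Summing over at most one period and using (\ref{eq:two}), we get
\begin{equation}\label{eq:disp}
|z-s|\leq C/\nu\qquad\text{for }z_\nu(s-1)\leq z\leq z_\nu(s)\;.
\end{equation}

Let $\mathcal B$ be a real Gaussian white noise on $(0,\omega)\times\R$, independent of the standard normal sequence $(\varepsilon_s)$. Set
$$
\hat Y_s(\lambda)=\sqrt{\Phi(\lambda/\omega)}\,\varepsilon_s+\int_0^\omega\!\!\int_{z_\nu(s-1)}^{z_\nu(s)}\chi(\lambda/\nu)\,\rme^{-\rmi\lambda(z-s)}\,\Big(\frac{\bar p_\nu}{\nu}\Big)^{1/2}\mathcal B(\rmd\nu,\rmd z)\;.
$$
The domains of integration are disjoint, so these functions are independent. Their spectra are
$$
f_s(\lambda)=\int_0^\infty\chi(\lambda/\nu)^2\,p_\nu(s)\,\frac{\rmd\nu}\nu\;.
$$
Only $\nu\in[|\lambda|,2|\lambda|]$ contributes. Thus (\ref{eq:mask}) holds with $G_s=\omega^{2\delta_s}\int_0^\infty\chi(x)^2x^{2\delta_s-1}\rmd x$. By (\ref{eq:disp}), each derivative in $\lambda$ costs a factor of at most $C/|\lambda|$. Since the variables are Gaussian, (\ref{eq:loc}) follows.

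In the sum $X_t=\sum_sY_s(t-s)$, the intervals $[z_\nu(s-1),z_\nu(s)]$ cover $\R$. The exponentials combine into $\rme^{\rmi\lambda(t-z)}$, which does not depend on $s$. So $X$ is a \emph{stationary} Gaussian process, with autocovariance $(2\pi)^{-1}\int\bar f(\lambda)\rme^{\rmi\lambda r}\rmd\lambda$, where
$$
\bar f(\lambda)=\int_0^\infty\chi(\lambda/\nu)^2\,\bar p_\nu\,\frac{\rmd\nu}\nu=\frac1n\sum_{s=1}^nf_s(\lambda)\;.
$$

\emph{Step 2: the shape of $\bar f$.} Let $F(x)=\log\bar f(\rme^{-x})$. As a function of $\log\max(1,\omega/\nu)$, the average $\bar p_\nu$ is convex, with value one and slope zero at the origin. Hence $F$ is nonnegative and nondecreasing, and it vanishes where $\rme^{-x}\geq\omega$.

Where $\rme^{-x}\leq\omega/2$, we have $F(x)=\log(n^{-1}\sum_sG_s\rme^{2\delta_sx})$. There $F'$ and $F''$ are the mean and the variance of $2\delta_s$ under some weights. In the remaining zone, only values of $\nu$ with $\bar p_\nu-1=O(b^2\rho^2)$ contribute, so $F$, $F'$ and $F''$ are $O(b^2\rho^2)$. Thus, everywhere,
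$$
0\leq F'\leq Cb\rho,\qquad|F''|\leq Cb^2\rho^2\;,
$$
and $F''\geq0$ where $\rme^{-x}\leq\omega/2$.

\emph{Step 3: a nearby null law.} Let $x_0=\log(1/\omega^2)$. Choose a continuous function $\vartheta$ with values in $[0,1]$, equal to $1$ up to $x_0-1$ and to $0$ from $x_0$ on. Define $F_0$ by $F_0=F$ up to $x_0-1$ and $F_0''=\vartheta F''$ afterwards. Then $0\leq F_0\leq F$.

For $x\geq x_0$ we have $F_0(x)=\log G+2d_0x$, where $0\leq d_0\leq Cb\rho$ and $G\to1$. For $x\leq x_0$,
$$
|F_0(x)-\log G-2d_0x|\leq Cb^2\rho^2(x_0-x)^2\;.
$$
The right-hand side is $o(1)$, and it is at most $Cb^2\rho^2\rme^{\beta(x_0-x)}=Cb^2\rme^{-\beta x}$. Let $f_0(\lambda)=\exp F_0(-\log|\lambda|)$. The shocks $\hat Y_s=\sqrt{f_0}\,\varepsilon_s$ satisfy (\ref{eq:semi}) and (\ref{eq:loc}) with constant memory $d_0$. They define a stationary Gaussian law in $\mathcal H_0$.

The functions $\bar f$ and $f_0$ coincide when $x=-\log|\lambda|\leq x_0-1$. For $y=x-x_0+1\geq0$, we have $\bar f\leq2\rme^{y/4}$ and $F-F_0\leq Cb^2\rho^2y^2$. Therefore
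$$
\int_{-\pi}^\pi(\bar f-f_0)^2\,\rmd\lambda\leq Cb^4\rho^4\omega^2\int_0^\infty y^4\rme^{-y/2}\,\rmd y\leq Cb^4\rho^{4+2/\beta}\;.
$$
The two $T\times T$ covariance matrices dominate the identity, because $\bar f\geq f_0\geq1$. Their squared Hilbert--Schmidt distance is at most $T\int(\bar f-f_0)^2$, which is at most $Cb^4$ by (\ref{eq:two}). Lemma~\ref{l:gauss}(i) gives $\mathcal R_T(cb\rho)\geq1-Cb^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:adapt}]
Reject if any of the following tests rejects: the range test, the curvature test with $\tau=\log T$, or a local test with $\tau=\log^2T$ tuned to some $\alpha'$ in a grid of mesh $1/\log T$ in $[\beta/(3\beta+1),1]$. The grid includes the left end point.

The constants in Proposition~\ref{p:local} are uniform over this interval, so the level tends to zero by a union bound. Let $\alpha$ belong to the interval and let $\alpha'$ be the nearest grid point with $\alpha'\leq\alpha$. Then $\mathcal C^\alpha\subset\mathcal C^{\alpha'}$, and the two values of $\rho_T$ differ by a bounded factor. The power tends to one by Propositions~\ref{p:range} and~\ref{p:local}. For smaller $\alpha$, use Propositions~\ref{p:range} and~\ref{p:curv}.
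\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rough}]
Part (i) follows from Proposition~\ref{p:curv}. For (ii), let
$$
A(\lambda)=|1-\rme^{-\rmi\lambda}|^{-D},\qquad A'(\lambda)=|1-\rme^{-\rmi\lambda}|^{\Delta-D}\;,
$$
and let $\varepsilon,\varepsilon'$ be independent standard Gaussian white noises. The shocks $\hat Y_s=A\varepsilon_s+A'\varepsilon'_s$ have spectrum $A^2(1+|1-\rme^{-\rmi\lambda}|^{2\Delta})$. Since $2\Delta\geq\beta$, they satisfy Assumption~\ref{ass:1} with $d_s=D$ for all $s$.

The same process is obtained from
$$
\hat Y_s=A\,(\varepsilon_s+\rme^{-\rmi\lambda}\varepsilon_{s+1})\ \text{ for even }s,\qquad
\hat Y_s=A'(\varepsilon'_s+\rme^{-\rmi\lambda}\varepsilon'_{s+1})\ \text{ for odd }s\;.
$$
These shocks satisfy Assumption~\ref{ass:1} with $d_s$ alternating between $D$ and $D-\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ls}]
The upper bound follows from Propositions~\ref{p:range} and~\ref{p:local}. For the lower bound, take $\delta$ and $\Theta$ from the case $\alpha\geq1/2$ in the proof of Theorem~\ref{th:main}. Set $A(u,\lambda)=\exp(\delta(u)\Theta(\lambda/\omega))$ and $A^0_t=A(t/T,\cdot)$, with Gaussian innovations. Since $\alpha\geq1$, we have $|\delta'|\leq Cb$. Thus $|\partial_uA|\leq Cb|\lambda|^{-D}$, and (\ref{eq:ls}) holds.

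The filters are even, so $X=(I+M+M')^{\top}\varepsilon$ with the same matrices as before. The covariance of the sample is again $I+L_\xi+E_\xi$, with the same $L_\xi$ and the same bound on $\|E_\xi\|_\HS$. The rest of the argument is unchanged.
\end{proof}

\section{Technical lemmas}\label{app:B}

For a scale $m$ and an interval $I\subset\{4m,\dots,T\}$, set
$$
k(r)=m^{-1/2}(1+|r|/m)^{-2},\qquad\pi_s=\sum_{t\in I}k(t-s)^2,\qquad w^*=\max_{1\leq t\leq T}m^{2d_t}\;.
$$
Note that $\sum_s\pi_s\leq C|I|$. Let $w_s=m^{2d_s}$ under Assumption~\ref{ass:1}, and $w_s=w^*$ under Assumption~\ref{ass:2}.

\begin{lem}\label{l:wav}
We have $W_{m,t}=\sum_sV_s(t)+\mathsf r_t$, where $V_s(t)$ is centered and depends only on $\hat Y_s$, respectively on $\varepsilon_s$. The remainder vanishes under Assumption~\ref{ass:1}, and $\|\mathsf r_t\|_4\leq Cm^{3/2}/T$ under Assumption~\ref{ass:2}. For $S\subset\Z$, write $V_S(t)=\sum_{s\in S}V_s(t)$. Then:
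\begin{enumerate}[(i)]
\item $\|V_S(t)\|_4^2\leq C\sum_{s\in S}w_sk(t-s)^2$;
\item $\sum_{t\in I}\E V_\Z(t)^2=\sum_{s\in I}G_sK(d_s)m^{2d_s}\big(1+O(m^{-\beta})\big)+O(mw^*)$;
\item $\Var\big(\sum_{t\in I}V_S(t)^2\big)\leq Cm\sum_{s\in S}w_s^2\pi_s$.
\end{enumerate}
\end{lem}

\begin{proof}
Under Assumption~\ref{ass:1}, let
$$
V_s(t)=\frac1{2\pi}\int_{-\pi}^\pi H_m(\lambda)\hat Y_s(\lambda)\rme^{\rmi\lambda(t-s)}\rmd\lambda\;.
$$
Under Assumption~\ref{ass:2}, replace $\hat Y_s(\lambda)$ by $A(t/T,\lambda)\varepsilon_s$ in this formula. Then $V_\Z(t)$ is the wavelet coefficient of the stationary process with transfer function $A(t/T,\cdot)$. By (\ref{eq:ls}) and $D<1/2$, this process differs from $X$ at time $t-r$ by a linear form in $\varepsilon$ of $L^4$ norm at most $C(1+r)/T$. Since $\sum_r|h_m(r)|\leq Cm^{1/2}$, the bound on $\mathsf r_t$ follows.

For $j=0,1,2$ we have $|H_m^{(j)}(\lambda)|\leq Cm^{1/2+j}\min(|m\lambda|^{2-j},|m\lambda|^{-2})$. Together with (\ref{eq:loc}), this gives
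$$
\big\|(H_m\hat Y_s)^{(j)}(\lambda)\big\|_4\leq Cm^{1/2+j}|\lambda|^{-d_s}(1+m|\lambda|)^{-2}\;.
$$
The product $H_m\hat Y_s$ and its first derivative tend to zero at the origin. We can therefore bound $V_s(t)$ either directly or after two integrations by parts, and obtain
\begin{equation}\label{eq:V}
\|V_s(t)\|_4\leq Cw_s^{1/2}k(t-s)\;.
\end{equation}
The same argument applies to $A(t/T,\cdot)$. For independent centered variables, $\|\sum V_s\|_4^4\leq3(\sum\|V_s\|_4^2)^2$. This proves (i).

In the next integral, substitute $x=m\lambda$, and use (\ref{eq:semi}) and $|1-\rme^{-\rmi\lambda}|^{-4}=\lambda^{-4}(1+O(\lambda^2))$. The error integrals converge because $\beta\leq2<3-2D$. We get
$$
\frac1{2\pi}\int_{-\pi}^\pi|H_m|^2f_s\,\rmd\lambda=G_sK(d_s)m^{2d_s}\big(1+O(m^{-\beta})\big)\;.
$$
Under Assumption~\ref{ass:2}, the left-hand side equals $\E V_\Z(s)^2$, and (ii) follows. Under Assumption~\ref{ass:1}, it equals $\sum_{t\in\Z}\E V_s(t)^2$. By (\ref{eq:V}), the pairs $(s,t)$ with exactly one index in $I$ contribute at most $Cw^*\sum_r|r|k(r)^2\leq Cmw^*$. This proves (ii).

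For (iii), the covariance of $V_S(t)^2$ and $V_S(t')^2$ is twice the squared covariance of $V_S(t)$ and $V_S(t')$, plus a fourth cumulant. Both the covariance and the cumulant are additive over $s$. By (\ref{eq:V}), the variance in (iii) is at most
$$
C\sum_{s,s'\in S}w_sw_{s'}\Big(\sum_{t\in I}k(t-s)k(t-s')\Big)^2+C\sum_{s\in S}w_s^2\pi_s^2\;.
$$
We have $2w_sw_{s'}\leq w_s^2+w_{s'}^2$ and $\pi_s\leq C$. By Young's inequality, the sum over $s'$ of the squared parenthesis is at most $(\sum_rk(r))^2\pi_s\leq Cm\pi_s$. This proves (iii).
\end{proof}

\begin{lem}\label{l:gauss}
\begin{enumerate}[(i)]
\item If $\Sigma_0\succeq I/2$, the total variation distance between $\mathcal N(0,\Sigma_0)$ and $\mathcal N(0,\Sigma_1)$ is at most $C\|\Sigma_1-\Sigma_0\|_\HS$.
\item Let $x\mapsto L_x$ be a linear map from $\R^J$ to the symmetric matrices. Suppose that $\|L_x\|^2_\HS\leq\sigma\sum_ax_a^2$ with $\sigma\leq1$, and that $\|L_\xi\|_\op\leq\eta\leq1/2$ for all $\xi\in\{-1,1\}^J$. Then the $\chi^2$ divergence of $2^{-J}\sum_\xi\mathcal N(0,I+L_\xi)$ from $\mathcal N(0,I)$ is at most $\exp(J\sigma^2/4+J\sigma\eta^2)-1$.
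\end{enumerate}
\end{lem}

\begin{proof}
In (i) we may assume that $\|\Sigma_1-\Sigma_0\|_\HS\leq1/4$. The Kullback--Leibler divergence is then at most $C\|\Sigma_1-\Sigma_0\|_\HS^2$, and Pinsker's inequality applies.

In (ii), Gaussian integration shows that one plus the divergence equals $\E\det(I-L_\xi L_{\xi'})^{-1/2}$, where $\xi,\xi'$ are independent and uniform. Expanding the logarithm gives
$$
-\tfrac12\log\det(I-L_\xi L_{\xi'})\leq\tfrac12\tr(L_\xi L_{\xi'})+\|L_\xi L_{\xi'}\|_\HS^2\leq\tfrac12\,\xi^\top\Gamma\xi'+J\sigma\eta^2\;,
$$
where $\Gamma$ is a Gram matrix with $0\preceq\Gamma\preceq\sigma I$. The Laplace transform of a random sign is dominated by that of a standard normal variable. Applying this to $\xi$ and then to $\xi'$, we get
$$
\E\exp(\xi^\top\Gamma\xi'/2)\leq\det(I-\Gamma^2/4)^{-1/2}\leq\exp(J\sigma^2/4)\;.\qedhere
$$
\end{proof}

\end{document}
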